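# Optimal polynomial-time decoding of sparse pooled data: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn-Klimroth, van der Hofstad, Müller and Riddlesden proved that a random set of $k=\lfloor n^\theta\rfloor$ defectives among $n$ items can be found in polynomial time from non-adaptive pooled counts. Their number of pools is asymptotically $\frac{1+\sqrt\theta}{1-\sqrt\theta}$ times the information-theoretic minimum. We give a short elementary proof of their theorem, which also removes this factor. The pools are explicit, and the decoder rests on two exact identities. The only bad event is that some block of a fixed partition contains too many defectives.

## 1. Introduction

Fix $\theta\in(0,1)$ and let $k=\lfloor n^\theta\rfloor$. An unknown set $D$ of *defectives* is chosen uniformly among the $k$-subsets of $[n]=\{1,\dots,n\}$. A *pool* is a subset $P\subseteq[n]$, and measuring it returns the count $|P\cap D|$. All pools must be chosen in advance. The aim is to recover $D$ with high probability (w.h.p.), that is, with probability tending to $1$ as $n\to\infty$. This is *quantitative group testing*.

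It is the case $d=1$ of the *sparse pooled data problem*. There the items carry labels in $\{0,\dots,d\}$, with $d$ fixed. The labelling is uniformly random subject to label $i\ge1$ occurring exactly $k_i\le k$ times. Each pool returns the number of its items with each label.

### Previous results

The information-theoretic threshold is
$$m_{\inf}=2\,\frac{1-\theta}{\theta}\,k .$$
For every $\delta>0$, recovery w.h.p. is impossible with $(1-\delta)m_{\inf}$ pools, and possible by exhaustive search with $(1+\delta)m_{\inf}$ pools. These results are due to Djackov [3], Feige and Lellouche [5], and Gebhard, Hahn-Klimroth, Kaaser and Loick [6]; see [7, §1.2].

Earlier polynomial-time methods, such as that of Karimi et al. [10], used order $k\log n$ pools. Hahn-Klimroth and Müller [8] reduced this to $O(k)$ by spatial coupling. The best bound I know of is the following; see also the 2026 comparison in [11, Table 1].

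> **Theorem** (Hahn-Klimroth, van der Hofstad, Müller and Riddlesden [7, Theorem 1.1 and Corollary 1.2]). For all $d\ge1$, $\theta\in(0,1)$ and $\delta>0$ there are a randomised non-adaptive scheme with at most
> $$(1+\delta)\,\frac{1+\sqrt\theta}{1-\sqrt\theta}\;m_{\inf}$$
> pools and a polynomial-time algorithm that recovers all labels w.h.p.

The authors name the remaining constant-factor gap as their most conspicuous open problem [7, §1.4]. I know of no other proof of their theorem. The concatenated construction of Soleymani and Javidi [14] has a faster decoder but uses order $k\log\log k$ pools.

### What is new

**Theorem 1.** *Fix $\theta\in(0,1)$ and $\delta>0$. For all large $n$ there are a deterministic non-adaptive scheme with*
$$m\le(1+\delta)\,m_{\inf}$$
*pools and a deterministic decoder with the following property. If $D$ is a uniformly random subset of $[n]$ of any given size at most $k$, then the decoder outputs $D$ with probability $1-e^{-\Omega(\log^2n)}$. Constructing the pools and decoding both take time polynomial in $n$.*

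**Corollary 2.** *For every fixed $d$, the same pools solve the sparse pooled data problem w.h.p. in polynomial time.*

*Proof.* For each $i\ge1$, the items with label $i$ form a uniformly random set of size $k_i\le k$, and the measurements include the counts of this set. Apply the decoder to each of these $d$ sets and take a union bound. ∎

A deterministic scheme is a special case of a randomised one, and $\frac{1+\sqrt\theta}{1-\sqrt\theta}>1$. So these statements contain the theorem of [7] in full. They also close the gap left open there.

**The idea.** Cut the items into blocks that each contain about $\log^2 n$ defectives. If items could be counted with large integer weights, one weighted count per block would identify its defectives (Lemma 3). Ordinary pools can simulate these weighted counts, one block after another, at a rate of about $\frac12\log k$ bits per pool (Lemma 4).

**Credit.** The ideas behind both lemmas are classical. Lemma 3 is power-sum decoding as for BCH codes [13], with the power sums packed into one integer as in the Sidon sets of Erdős and Turán [4]. Lemma 4 adapts Lindström's coin-weighing construction [12]; see also Cantor and Mills [2] and Bshouty [1]. In Lindström's construction a block is a few items with weights $1,2,4,\dots$. Reduction to small subproblems appears in [10, 14], and block-by-block decoding in [7, 8]. The new step is to fill Lindström's blocks with polynomially many items carrying the weights of Lemma 3.

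We prove both lemmas in full. The only outside facts used in the proof are Bertrand's postulate, Newton's identities, the weak law of large numbers and the Chernoff bound. All logarithms are to base $2$.

## 2. Two lemmas

**Lemma 3 (one weighted count identifies a small set).** *Let $1\le t\le N$ be integers. There are integer weights $0\le w(a)<(2tN)^t$, for $a\in[N]$, such that every $X\subseteq[N]$ with $|X|\le t$ can be recovered from $\sum_{a\in X}w(a)$. Computing the weights and recovering $X$ take time polynomial in $N$.*

*Proof.* Choose a prime $p$ with $N<p\le2N$ and put
$$w(a)=\sum_{j=1}^{t}\,(a^j\bmod p)\,(tp)^{j-1}.$$
In base $tp$ this number has $t$ digits, each less than $p$. Adding at most $t$ such numbers produces no carries. So the digits of $\sum_{a\in X}w(a)$, reduced modulo $p$, are the power sums $s_j=\sum_{a\in X}a^j\in\mathbb F_p$ for $1\le j\le t$.

Let $e_j\in\mathbb F_p$ be the $j$th elementary symmetric function of $X$, so that $e_0=1$ and $e_j=0$ for $j>|X|$. Since $t<p$, Newton's identities
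$$j\,e_j=\sum_{i=1}^{j}(-1)^{i-1}e_{j-i}\,s_i$$
give $e_1,\dots,e_t$ in turn. We therefore know the polynomial
$$\sum_{j=0}^t(-1)^je_j\,z^{t-j}=z^{t-|X|}\prod_{a\in X}(z-a).$$
The elements $1,\dots,N$ are distinct and nonzero in $\mathbb F_p$, so those among them that are roots form exactly $X$. We find them by trying each one. ∎

For the second lemma, let $r>h\ge1$ and $q\ge1$ be integers. Suppose the items are partitioned into blocks $V_S$, indexed by the sets $S\subseteq[r]$ with $|S|>h$. Suppose also that each item $x$ has an integer weight $0\le w(x)<2^{hq}$. Write it in base $2^h$:
$$w(x)=\sum_{i=0}^{q-1}w_i(x)\,2^{hi},\qquad 0\le w_i(x)<2^h .$$
Each index $S$ has $2^{|S|-1}\ge2^h$ subsets of even size. List them in lexicographic order. Define $q2^r$ pools $P_{i,T}$, for $0\le i<q$ and $T\subseteq[r]$, by the following rule for $x\in V_S$:
$$x\in P_{i,T}\iff T\cap S\text{ is one of the first }w_i(x)\text{ even-size subsets of }S. \tag{1}$$

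**Lemma 4 (pools simulate weighted counts).** *Let $S$ be a block index, and let $E$ be a set of items that is disjoint from every block $V_R$ with $R\supsetneq S$. Then*
$$\sum_{x\in E\cap V_S}w(x)=\sum_{i=0}^{q-1}2^{hi}\sum_{T\subseteq S}(-1)^{|T|}\,|P_{i,T}\cap E|. \tag{2}$$

*Proof.* Both sides are additive in $E$, so we may assume that $E=\{x\}$. Let $V_R$ be the block containing $x$.

If $R=S$, then by (1) exactly $w_i(x)$ sets $T\subseteq S$ satisfy $x\in P_{i,T}$, and they all have even size. So the inner sum is $w_i(x)$, and both sides equal $w(x)$.

If $R\ne S$, then by hypothesis there is an element $u\in S\setminus R$. Pair each $T\subseteq S\setminus\{u\}$ with $T\cup\{u\}$. The two sets have the same intersection with $R$, so $x$ lies in both of the corresponding pools or in neither. Their signs are opposite, so the inner sum vanishes, and both sides equal $0$. ∎

## 3. Proof of Theorem 1

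**The scheme.** Fix $\varepsilon\in(0,1)$ with $\frac{1+\varepsilon}{1-\varepsilon}<1+\delta$, and let $n$ be large. Put
$$r=\Big\lfloor\log\frac{k}{\log^2n}\Big\rfloor,\qquad h=\Big\lfloor(1-\varepsilon)\frac r2\Big\rfloor .$$
Let $B$ be the number of sets $S\subseteq[r]$ with $|S|>h$. By the law of large numbers, $B\sim2^r$. Put
$$N=\Big\lceil \frac nB\Big\rceil,\qquad \mu=\frac{kN}{n},\qquad t=\lceil(1+\varepsilon)\mu\rceil,\qquad q=\Big\lceil\frac{t\log(2tN)}{h}\Big\rceil .$$
Then $\mu\ge k/2^r\ge\log^2n$ and $\mu\sim k/2^r$. Also $t=\Theta(\log^2n)$ and $N=n^{1-\theta+o(1)}$, so $t\le N$.

Split $[n]$ into $B$ intervals $V_S$ of size at most $N$, one for each $S\subseteq[r]$ with $|S|>h$. Give the $a$th item of each block the weight $w(a)$ from Lemma 3. These weights are less than $(2tN)^t\le2^{hq}$. Measure the pools (1).

**The number of pools.** We have
$$t2^r\sim(1+\varepsilon)k,\qquad \log(2tN)\sim(1-\theta)\log n,\qquad h\sim\tfrac12(1-\varepsilon)\,\theta\log n .$$
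In particular $q\to\infty$, so the rounding in $q$ is negligible. Hence
$$m=q2^r\sim t2^r\,\frac{\log(2tN)}{h}\sim\frac{1+\varepsilon}{1-\varepsilon}\cdot2\,\frac{1-\theta}{\theta}\,k ,$$
and $m\le(1+\delta)m_{\inf}$ for large $n$.

**No block is overfull.** The Chernoff bound for a hypergeometric variable $Z$ [9, Theorems 2.1 and 2.10] states that
$$\Pr(Z\ge\mathbb EZ+\lambda)\le\exp\Big(-\frac{\lambda^2}{2(\mathbb EZ+\lambda/3)}\Big)\qquad(\lambda>0).$$
Each $|D\cap V_S|$ is hypergeometric with mean at most $\mu$. Taking $\lambda=\varepsilon\mu$ and summing over the blocks gives
$$\Pr\big(|D\cap V_S|>t\text{ for some }S\big)\le n\,e^{-\varepsilon^2\mu/3}=e^{-\Omega(\log^2n)} .$$

**Decoding.** Suppose every block contains at most $t$ defectives. Visit the blocks in order of non-increasing $|S|$.

On reaching $V_S$, we know by induction the set $F$ of defectives in the blocks already visited; initially $F=\emptyset$. Let $E=D\setminus F$. For every pool $P$ we can compute
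$$|P\cap E|=|P\cap D|-|P\cap F|.$$
Every block $V_R$ with $R\supsetneq S$ has been visited, so $E$ is disjoint from it. Lemma 4 therefore gives the total weight of $E\cap V_S=D\cap V_S$, and Lemma 3 recovers $D\cap V_S$ from this weight. After the last block we know $D$.

**Running time.** There are $2^r\le n$ subsets of $[r]$ and $O(k)$ pools, and all integers involved have $O(\log^3n)$ bits. So the pools (1) can be listed in polynomial time. The decoder evaluates (2) and applies Lemma 3 once for each of at most $n$ blocks. It gives up if a computed total lies outside $[0,(tp)^t)$, which can happen only if some block is overfull. Thus it runs in polynomial time on every input. ∎

## 4. Remarks

**Comparison with the earlier proof.** The proof in [7] builds a random spatially coupled design with auxiliary seed items and extra pools that measure local densities. It proves concentration of the degrees and of the number of defectives per compartment. It then determines the conditional law of a weighted score for each item and bounds both tails by a Bernstein inequality for negatively associated variables. Finally it compares the ideal score with a computable one and optimises a threshold and three exponents. Of these steps, only the bound on the number of defectives per block is needed here. Lemmas 3 and 4 are exact and replace all the rest.

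**Fixed defective sets.** If the items are first permuted uniformly at random, the same guarantee holds for each fixed $D$ with $|D|\le k$, with probability taken over the permutation.

**Scope.** As in [7], the counts are exact, the pools may be chosen freely, and an item occurs at most once in each pool. Theorem 1 makes no claim about noisy counts or about decoding a prescribed design with independent random entries.
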